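# NYMAN'S TAUBERIAN THEOREM IN BEURLING ALGEBRAS ON THE HALF-LINE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Nyman's description of the cyclic vectors of $L^1(\mathbb R_+)$ does not extend to all Beurling algebras $L^1(\mathbb R_+,\omega)$. It fails for some weights of arbitrarily slow growth, and for some nondecreasing weights. We also determine which bounds on the norms of the right and left translations guarantee the theorem: apart from the trivial case of bounded weights, they are exactly those satisfying Beurling's condition on the whole line. The counterexamples work in all the spaces $L^p(\mathbb R_+,\omega)$, $1\le p<\infty$. They also show that, for general weights on $\mathbb R$, even polynomial lower bounds on the Fourier transform do not restore Wiener's theorem.

*Mathematics Subject Classification.* Primary 43A20; Secondary 46J20, 47A16.

*Key words and phrases.* Nyman's theorem, Beurling algebras, resolvent transform, quasianalyticity, cyclic vectors.

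## 1. Introduction

Let $f\in L^1(\mathbb R_+)$. By a theorem of Nyman [14], found independently by Gurariĭ and Levin [10], the right translates of $f$ span a dense subspace if and only if $0$ lies in the support of $f$ and $\widehat f$ has no zero in the closed upper half-plane. Both conditions remain necessary in every Beurling algebra $L^1(\mathbb R_+,\omega)$ with the same maximal ideal space. The problem is whether they remain sufficient.

On the whole line, Wiener's theorem holds for weights with $\int\log\omega(x)(1+x^2)^{-1}dx<\infty$ [2]. It fails for regular weights of faster growth, because of functions whose transforms decay very rapidly at infinity [14], [13], [16]. A bounded analytic function in a half-plane cannot decay at that rate, so one expects the growth of the weight to be harmless on the half-line. Borichev and Hedenmalm [4] confirmed this for a large class of regular weights, including quasianalytic ones. To our knowledge the problem for general weights has remained open; see [4] and [5, §4.7] for background.

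For radical algebras, Domar [9] proved that all closed ideals are standard when the weight is regular. Thomas [15], for power series, and Dales and McClure [6], for the half-line, constructed irregular weights with nonstandard ideals. In those algebras there is no transform that has to be kept away from zero.

We answer the question in the negative and locate the threshold. *What decides the matter is Beurling's condition, imposed on the rate at which the weight may decrease as well as the rate at which it may increase.*

We use the resolvent transform argument by which Ben Natan, Benyamini, Hedenmalm and Weit [1] proved their Tauberian theorem for $L^1(G//K)$; see also [8], [11]. A functional annihilating an ideal with empty hull has an entire resolvent transform. A division formula estimates this transform inside the maximal ideal space, and Levinson's loglog theorem carries the estimate across the boundary. This gives the positive half of our theorem. That half is classical in method, and weighted versions of it go back to [10].

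The new half is an iterative construction. When the hypothesis of the loglog theorem fails, the singularities of a resolvent transform can be pushed towards infinity, much as poles are pushed in Runge's theorem. Between two pushes we perturb the generator by a distant translate whose norm is much larger than its transform, as in the Wiener–Pitt phenomenon [17]. The weight is modified at lacunary points, a device familiar from [15] and [6].

## 2. The main result

A *weight* on $\mathbb R_+=[0,\infty)$ or on $\mathbb R$ is a continuous function $\omega\ge1$ with $\omega(x+y)\le\omega(x)\omega(y)$. The space $L^p(\mathbb R_+,\omega)$ consists of the functions $f$ with $f\omega\in L^p(\mathbb R_+)$, extended by zero to the left. We write
$$\tau_yf(x)=f(x-y),\qquad \widehat f(z)=\int f(x)e^{izx}\,dx,\qquad \Pi=\{z:\operatorname{Im}z\ge0\}.$$
If $\log\omega(x)=o(x)$ as $x\to+\infty$, the maximal ideal space of the convolution algebra $L^1(\mathbb R_+,\omega)$ is $\Pi$. Every non-radical weighted algebra on $\mathbb R_+$ is brought to this form by an exponential change of the weight.

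Call $f$ *cyclic* if the $\tau_yf$, $y\ge0$, span a dense subspace. We say that *Nyman's theorem holds for $\omega$* if every $f\in L^1(\mathbb R_+,\omega)$ satisfying
$$0\in\operatorname{supp}f,\qquad \widehat f(z)\ne0\quad\text{for all } z\in\Pi \tag{N}$$
is cyclic in $L^1(\mathbb R_+,\omega)$.

Fix a weight $\Omega$ on $\mathbb R$ with $\Omega(0)=1$ which is nonincreasing on $(-\infty,0]$, is nondecreasing on $\mathbb R_+$, and satisfies $\log\Omega(x)=o(x)$ as $x\to+\infty$. A weight $\omega$ on $\mathbb R_+$ is *$\Omega$-moderate* if
$$\omega(x+y)\le\omega(x)\Omega(y)\qquad(x\ge0,\ x+y\ge0).$$
Thus $\Omega$ bounds the norms of the right translations and of the truncated left translations. Any weight $\omega\le\Omega$ on $\mathbb R$ restricts to an $\Omega$-moderate weight. Beurling's condition is
$$\int_{-\infty}^{\infty}\frac{\log\Omega(x)}{1+x^2}\,dx<\infty. \tag{B}$$

**Theorem 1.** *(a) If* (B) *holds, then Nyman's theorem holds for every $\Omega$-moderate weight.*

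*(b) Suppose that* (B) *fails and that $\Omega$ is unbounded on $\mathbb R_+$. Let $0<\varepsilon<1$. There are a weight $\omega\le\Omega$ on $\mathbb R$, equal to $\Omega$ on $(-\infty,0]$, and continuous functions $f$ and $g$ on $\mathbb R$ with the following properties.*

1. *$f$ is supported in $\mathbb R_+$, $f\omega\in L^1\cap L^\infty$, and $f(x)=xe^{-x}$ on $[0,1]$.*
2. *$|(1-iz)^2\widehat f(z)-1|\le\varepsilon$ for all $z\in\Pi$.*
3. *$g/\omega\in L^1\cap L^\infty$, and $g$ does not vanish identically on $\mathbb R_+$.*
4. *$\int f(x-y)g(x)\,dx=0$ for all $y\in\mathbb R$.*

*In particular, $f$ satisfies* (N) *but is not cyclic in $L^p(\mathbb R_+,\omega)$ for any $1\le p<\infty$.*

If $\Omega$ is bounded on $\mathbb R_+$, then every $\Omega$-moderate weight is bounded and Nyman's original theorem applies. So Theorem 1 decides, for every $\Omega$, whether Nyman's theorem holds throughout the class of $\Omega$-moderate weights. It does not classify individual weights: by [4], some weights violating (B) satisfy Nyman's theorem.

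## 3. Applications

No restriction on growth alone, short of boundedness, implies Nyman's theorem.

**Corollary 2.** *Let $\Theta:\mathbb R_+\to[2,\infty)$ tend to infinity. There is a weight $\omega\le\Theta$ on $\mathbb R_+$, with $|\log\omega(x)-\log\omega(y)|\le|x-y|$, for which Nyman's theorem fails.*

For monotone weights there is a threshold of growth.

**Corollary 3.** *Let $\Omega$ be a nondecreasing weight on $\mathbb R_+$ with $\Omega(0)=1$ and $\log\Omega(x)=o(x)$. Nyman's theorem holds for all nondecreasing weights $\omega\le\Omega$ if and only if $\int_1^\infty x^{-2}\log\Omega(x)\,dx<\infty$.*

We turn to the line. In $L^1(\mathbb R,e^{|x|/2})$, a function whose transform has no zero in the strip $|\operatorname{Im}z|\le\frac12$ generates a dense ideal unless the transform decays at a doubly exponential rate [13], [11]. This is the Euclidean model for the theorem of [1]. An arbitrarily slowly growing change of the weight can destroy it.

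**Theorem 4.** *Let $\Theta$ be as in Corollary 2. There are a weight $\omega$ on $\mathbb R$ with*
$$e^{|x|/2}\le\omega(x)\le\Theta(|x|)\,e^{|x|/2}$$
*and a function $f\in L^1(\mathbb R,\omega)$ such that $|\widehat f(z)|\asymp(1+|z|)^{-2}$ on the maximal ideal space $|\operatorname{Im}z|\le\frac12$, while the translates of $f$ do not span a dense subspace of $L^1(\mathbb R,\omega)$.*

## 4. Proofs

We use two classical results. The first is the loglog theorem in its subharmonic form.

**Theorem A** (Domar [7]). *Let $H\ge e$ be nonincreasing on $(0,2)$, with $\int_0^2\log H(s)\,ds<\infty$. The subharmonic functions $u$ on the square $|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|<2$ that satisfy $u(\lambda)\le H(|\operatorname{Im}\lambda|)$ off the real axis have a common upper bound on the square $|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|\le1$.*

**Theorem B** (Beurling [3]; see [12, VII.B.5]). *Let $Q$ be a closed rectangle having a real interval $J$ as a side, and let $\Phi\in C(J)$. Suppose that for every large $A$ some function $\Phi_A$, continuous on $Q$ and holomorphic inside, satisfies $|\Phi_A|\le e^A$ on $Q$ and $|\Phi-\Phi_A|\le e^{-M(A)}$ on $J$. Suppose that $M$ is nondecreasing and $\int^\infty M(A)A^{-2}dA=\infty$. If $\Phi$ vanishes on a subinterval of $J$, then $\Phi\equiv0$.*

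*Proof of Theorem 1.* Put $W=\log\Omega$. Steps (1)–(4) prove part (a), and steps (5)–(8) prove part (b).

(1) Extend the resolvent transform of an annihilating functional to an entire function.

(2) Estimate it off the real axis.

(3) Estimate it near the real axis by Theorem A.

(4) Conclude that it vanishes.

(5) Introduce approximate annihilators whose resolvent transforms are holomorphic off a half-line.

(6) Use Theorem B to move this half-line as far to the right as we wish.

(7) Modify the generator and the weight so as to halve the error.

(8) Pass to the limit.

**Step (1).** Assume (B). Let $\omega$ be $\Omega$-moderate, and let $f\in L^1(\mathbb R_+,\omega)$ satisfy (N), normalized so that $|\widehat f|\le1$ on $\Pi$. The closed span $I$ of the right translates of $f$ is a closed ideal. Let $g$, with $|g|\le\omega$, annihilate $I$. We must show that $g=0$.

For $\operatorname{Im}\lambda<0$ put $b_\lambda(x)=-ie^{-i\lambda x}$ on $\mathbb R_+$, so that $\widehat b_\lambda(z)=(z-\lambda)^{-1}$. The resolvent transform of $g$ is $\mathfrak C(\lambda)=\int_0^\infty b_\lambda g\,dx$.

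Adjoin the unit $\delta_0$ to the algebra. For $\lambda\in\mathbb C$ let $u_\lambda=\delta_0-(\lambda+i)b_{-i}$, whose transform is $(z-\lambda)/(z+i)$. Since $\widehat f$ has no zero in $\Pi$, the only character of the quotient by $I$ is the one at infinity. Hence $u_\lambda$ is invertible modulo $I$, and
$$A_\lambda=(u_\lambda+I)^{-1}(b_{-i}+I)$$
is an entire function with values in $L^1(\mathbb R_+,\omega)/I$. For $\operatorname{Im}\lambda<0$ we have $u_\lambda*b_\lambda=b_{-i}$, so $A_\lambda=b_\lambda+I$. Thus $\langle A_\lambda,g\rangle$ is an entire extension of $\mathfrak C$.

**Step (2).** For $s>0$ let $m(s)=\int_{\mathbb R}\Omega(x)e^{-s|x|}dx$; step (3) shows that this is finite. For $\operatorname{Im}\lambda>0$ put
$$T_\lambda f(x)=-i\int_x^\infty f(y)e^{i\lambda(y-x)}dy\qquad(x\ge0).$$
Since $\omega(x)\le\omega(y)\Omega(x-y)$, we have $\|T_\lambda f\|\le m(\operatorname{Im}\lambda)\|f\|$. The transform of $T_\lambda f$ is $(\widehat f(\lambda)-\widehat f(z))/(z-\lambda)$. Therefore $u_\lambda*T_\lambda f=\widehat f(\lambda)b_{-i}-f*b_{-i}$, that is, $\widehat f(\lambda)A_\lambda=T_\lambda f+I$. It follows that
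$$|\mathfrak C(\lambda)|\le Cm(|\operatorname{Im}\lambda|)\quad(\operatorname{Im}\lambda<0),\qquad
|\widehat f(\lambda)\mathfrak C(\lambda)|\le Cm(\operatorname{Im}\lambda)\quad(\operatorname{Im}\lambda>0). \tag{4.1}$$
The function $h=-\log|\widehat f|$ is nonnegative and harmonic in the upper half-plane. Harnack's inequality gives
$$h(\lambda)\le \frac{C(1+|\lambda|^2)}{\operatorname{Im}\lambda},\qquad\text{and}\qquad h(\lambda)\le4h(\lambda+3i)\quad\text{if }\operatorname{Im}\lambda\ge1. \tag{4.2}$$

**Step (3).** The function $V(x)=W(x)+W(-x)$ is nondecreasing and subadditive on $\mathbb R_+$. Hence
$$q(x):=\sup_{y\ge x}\frac{V(y)}{y}\le \frac{2V(x)}{x}.$$
So $q$ is nonincreasing, and $\int_1^\infty q(x)\,dx/x<\infty$ by (B). Let $X(s)$ be the supremum of $\{1\}\cup\{x\ge1:q(x)>s/2\}$. Then
$$\int_0^\infty\log X(s)\,ds=2\int_1^\infty q(x)\frac{dx}{x}<\infty,\qquad m(s)\le 2X(s)e^{2V(1)X(s)}+\frac4s .$$
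Consequently, for large $C$, the function $H(s)=C\big(\log(e+m(s))+1/s\big)$ satisfies the hypothesis of Theorem A.

By (4.1) and (4.2), Theorem A applies to $\lambda\mapsto(1+t^2)^{-1}\log|\mathfrak C(t+\lambda)|$, with the same $H$ for all real $t$. We obtain
$$\log|\mathfrak C(\lambda)|\le C(1+|\lambda|^2)\qquad(|\operatorname{Im}\lambda|\le1).$$

**Step (4).** Let $F(\lambda)=\mathfrak C(\lambda)\widehat f(\lambda+3i)^4$. By (4.1) and (4.2), $F$ is bounded for $\operatorname{Im}\lambda\ge1$ and on the line $\operatorname{Im}\lambda=-1$. By step (3) and the Phragmén–Lindelöf theorem for a strip, $F$ is bounded in the half-plane $\operatorname{Im}\lambda\ge-1$.

Since $0\in\operatorname{supp}f$, we have $h(iy)=o(y)$ as $y\to+\infty$. So in this half-plane $h(\lambda+3i)$ is the Poisson integral of its boundary values. Hence $\log|\mathfrak C|=\log|F|+4h(\cdot+3i)$ is at most the Poisson integral of its own boundary values, which are bounded above.

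Together with (4.1), this shows that $\mathfrak C$ is bounded in the plane. It tends to $0$ along the negative imaginary axis, so $\mathfrak C=0$. The uniqueness theorem for Laplace transforms gives $g=0$. This proves (a).

**Step (5).** From now on (B) fails and $W(x)\to\infty$ as $x\to+\infty$.

Let $w\ge0$ be continuous and subadditive on $\mathbb R$. For a measure $\mu$ on $\mathbb R_+$ and a function $g$ on $\mathbb R$ put
$$\|\mu\|_w=\int e^{w}\,d|\mu|,\qquad [g]_w=\int_{\mathbb R}|g|e^{-w}\,dy,\qquad (\mu\cdot g)(y)=\int g(y+x)\,d\mu(x).$$
Products and powers of measures will mean convolutions. Then $(\mu\nu)\cdot g=\mu\cdot(\nu\cdot g)$, and
$$[\mu\cdot g]_w\le\|\mu\|_w[g]_w,\qquad [g]_w\le\|g\|_1. \tag{4.3}$$

Let $\mathcal S_\Lambda$ be the space of functions
$$g(y)=\int\gamma(t)e^{ity}dt,\qquad\gamma\in C_c^\infty(\Lambda,\infty).$$
The resolvent transform of such a $g$ is $\int\gamma(t)(t-\lambda)^{-1}dt$, which is holomorphic off $[\Lambda,\infty)$.

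Let $P_0(x)=e^{-x}$ on $\mathbb R_+$, so that $\widehat P_0(z)=(1-iz)^{-1}$. Suppose that $P\in P_0+C_c^\infty(1,\infty)$ and $v\in C_c^\infty(0,1)$. Then $(P^jv^i)\cdot g$ belongs to $\mathcal S_\Lambda$ and corresponds to $\widehat P^j\widehat v^{\,i}\gamma$. If $|\widehat P|,|\widehat v|\le\theta_0<\theta$ on $[\Lambda,\infty)$, the inequality $\|g\|_1\le C(\|\gamma\|_2+\|\gamma'\|_2)$ gives
$$\|(P^jv^i)\cdot g\|_1\le B\theta^{i+j}\qquad(i,j\ge0). \tag{4.4}$$
Here $B$ depends on $g$ only through $\|\gamma\|_2+\|\gamma'\|_2$. For $i=0$ no assumption on $v$ is needed.

A *stage* is a quintuple $(w,P,\eta,\Lambda,g)$ such that:

- $w$ is continuous and subadditive, $w=W$ on $(-\infty,0]$, and $cW\le w\le W$ for some $c>0$;
- $P\in P_0+C_c^\infty(1,\infty)$, $0<\eta\le1$, and $|\widehat P|\le\eta/2$ on $[\Lambda,\infty)$;
- $g\in\mathcal S_\Lambda$ and $N(g)<2$, where
$$N(g)=\sum_{k\ge0}\eta^{-k}[P^k\cdot g]_w .$$

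By (4.4), $N$ is a finite norm on $\mathcal S_\Lambda$. It majorizes the resolvent $(\delta_0-P/\eta)^{-1}\cdot g$ term by term. At any stage, $[g]_w<2$ and $[P\cdot g]_w<2\eta$.

**Step (6).** *At any stage, and for any $\Lambda'>\Lambda$, the space $\mathcal S_{\Lambda'}$ is dense in $\mathcal S_\Lambda$ for the norm $N$.*

Let $\ell$ be a linear functional on $\mathcal S_\Lambda$ with $|\ell|\le N$ that vanishes on $\mathcal S_{\Lambda'}$. By the Hahn–Banach theorem there are measurable functions $\varphi_k$, with $|\varphi_k|\le e^{-w}$, such that
$$\ell(u)=\sum_{k\ge0}\eta^{-k}\int(P^k\cdot u)\,\varphi_k\,dy\qquad(u\in\mathcal S_\Lambda).$$
Fix $u\in\mathcal S_\Lambda$. Put $u_t(y)=e^{ity}u(y)$ and $\Phi(t)=\ell(u_t)$ for $t\in J=[0,\Lambda'-\Lambda+1]$. Then $\Phi(t)=0$ for $t\ge\Lambda'-\Lambda$. We must show that $\Phi(0)=0$.

Let $\psi_n=\sum_{k\le n}\eta^{-k}P^k*\varphi_k$. By subadditivity, $|\psi_n|\le e^{an}e^{-w}$, where $a=\log(2+\|P\|_w/\eta)$. By (4.4) with $\theta=3\eta/4$, uniformly on $J$,
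$$\Phi(t)=\int\psi_n(y)u(y)e^{ity}dy+O\big((3/4)^n\big). \tag{4.5}$$
In particular $\Phi$ is continuous.

Since (B) fails, there is a sign $\sigma=\pm1$ for which $U(R)=cW(\sigma R)$ satisfies $\int_1^\infty U(R)R^{-2}dR=\infty$. The function $U$ is nondecreasing and $U(R)=O(R)$. For $R\ge1$ take $n=\lfloor U(R)/2a\rfloor$ and put
$$\Psi_R(z)=\int_{\sigma y\le R}\psi_n(y)u(y)e^{izy}dy .$$
This function is continuous on the rectangle $Q=\{t-i\sigma s:t\in J,\ 0\le s\le1\}$ and holomorphic inside. On $Q$,
$$|\Psi_R|\le\|u\|_1e^{U(R)/2+R}\le e^{CR}.$$
For $\sigma y>R$ we have $w(y)\ge U(R)$. So (4.5) gives, on $J$,
$$|\Phi-\Psi_R|\le\|u\|_1e^{-U(R)/2}+C(3/4)^n\le C_1e^{-c_1U(R)}$$
with $c_1>0$ and $C_1$ independent of $R$. Theorem B applies with $M(A)=c_1U(A/C)-\log C_1$, and $\Phi\equiv0$. Thus $\ell=0$, which proves the density.

**Step (7).** *Given a stage $(w,P,\eta,\Lambda,g)$ and $\alpha>0$, there is a stage $(w',P',\eta',\Lambda',g')$ with $\eta'=\eta/2$ such that*

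*(i) $w'\le w$, with equality wherever $W\le1/\alpha$;*

*(ii) $\|P'-P\|_{w'}\le2\eta$, and $|\widehat{P'}-\widehat P|\le\alpha|\widehat P_0|$ on $\Pi$;*

*(iii) $[g'-g]_W\le\alpha$.*

We make the following choices, in this order.

First choose $0<\kappa<\min(\alpha/2,1/2)$ with
$$\frac{N(g)+2\kappa}{1-\kappa}<2. \tag{4.6}$$

Next take $v\in C_c^\infty(0,1)$ from an approximate identity, so that $\|v\|_w\le2$ and so that $E=P-Pv$ satisfies $\|E\|_w\le\kappa\eta'$.

Put $S=\|P\|_w+\eta$, and choose $\theta>0$ with $\theta\le\eta'/2$ and $4S\theta\le\eta'$. Choose $\Lambda'>\Lambda$ so that $|\widehat P|,|\widehat v|\le\theta/2$ on $[\Lambda',\infty)$.

By step (6) there is $u\in\mathcal S_{\Lambda'}$ with $N(u-g)<\kappa$. By (4.4) there is $B$ such that
$$\|(P^jv^i)\cdot u\|_1\le B\theta^{i+j}\qquad(i,j\ge0). \tag{4.7}$$

Now choose an integer $K$ and a number $\rho=e^r$ so large that
$$B(2^{-K}+3/\rho)\le\kappa,\qquad r\ge1/\alpha,\qquad \sup_{z\in\Pi}|(1-iz)\widehat v(z)|\le\alpha\rho. \tag{4.8}$$

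The last parameter is a length $L>1$, which will be taken large. Define
$$w'(y)=\min_{k\ge0}\big(kr+w(y-kL)\big),\qquad P'=P-\frac\eta\rho\,\tau_Lv,\qquad
g'=\sum_{k=0}^K\Big(\frac\rho\eta\Big)^k\tau_{kL}(P^k\cdot u).$$

*The new weight.* The minimum is over integers $k$, and locally only finitely many of them matter. So $w'$ is continuous, and it is clearly subadditive. Also $w'\le w$, with equality where $w\le r$, which gives (i). We have $w'(L)\le r$. The monotonicity of $W$ gives $w'=W$ on $(-\infty,0]$. Since $W(y)\le kW(L)+W(y-kL)$, we have $w'\ge c'W$ with $c'=\min(c,r/W(L))>0$.

Fix $k\ge0$ and $y\in\mathbb R$. Because $w\to\infty$ at $+\infty$, for all large $L$,
$$w'(kL+y)\ge kr+\min(w(y),r).$$
Indeed, the terms of the minimum with index below $k$ tend to infinity, and those with index above $k$ are at least $(k+1)r$. By dominated convergence, for $\phi\in L^1(\mathbb R)$,
$$\limsup_{L\to\infty}\rho^k[\tau_{kL}\phi]_{w'}\le\int|\phi|e^{-\min(w,r)}dy\le\min\big(\|\phi\|_1,\ [\phi]_w+\|\phi\|_1/\rho\big). \tag{4.9}$$

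*The new generator.* Property (ii) follows from $w'(L)\le r$ and (4.8). On $[\Lambda',\infty)$ we have $|\widehat{P'}|\le\theta\le\eta'/2$.

*The new annihilator.* Clearly $g'\in\mathcal S_{\Lambda'}$. As $L\to\infty$, the terms of $g'$ with $k\ge1$ tend to $0$ in the norm $[\,\cdot\,]_W$. Since $[u-g]_W<\kappa$, (iii) holds for large $L$.

It remains to show that $N'(g')<2$, where $N'$ is the norm formed with $w',P',\eta'$. Put $D=P-(\eta/\rho)\delta_L$. Then $\|D\|_{w'}\le S$ and $P'=E+vD$. Expand $(P')^l$ by the binomial theorem, and use (4.3) together with $\sum_{j\ge0}\binom{i+j}{i}\kappa^j=(1-\kappa)^{-i-1}$. This gives
$$N'(g')\le\frac1{1-\kappa}\Big([g']_{w'}+\sum_{i\ge1}\Big(\frac2{\eta'}\Big)^i\big[(vD)^i\cdot g'\big]_{w'}\Big). \tag{4.10}$$
By (4.9), (4.7) and $\theta\le\eta/2$,
$$\limsup_{L\to\infty}\,[g']_{w'}\le\sum_{k=0}^K\eta^{-k}\Big([P^k\cdot u]_w+\frac{B\theta^k}\rho\Big)\le N(g)+\kappa+\frac{2B}\rho. \tag{4.11}$$

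Since $\delta_L\cdot\phi=\tau_{-L}\phi$, the sum defining $D\cdot g'$ telescopes:
$$D\cdot g'=\Big(\frac\rho\eta\Big)^K\tau_{KL}(P^{K+1}\cdot u)-\frac\eta\rho\,\tau_{-L}u .$$
Hence, for $i\ge1$,
$$\big[(vD)^i\cdot g'\big]_{w'}\le S^{i-1}\Big(\Big(\frac\rho\eta\Big)^K\big[\tau_{KL}\big((P^{K+1}v^i)\cdot u\big)\big]_{w'}+\frac\eta\rho\,\|v^i\cdot u\|_1\Big).$$
By (4.3) and (4.7), the right side is at most $C(S\theta)^i$, with $C$ independent of $i$ and $L$. By (4.9) and (4.7), its upper limit as $L\to\infty$ is at most
$$S^{i-1}B\theta^i\Big(\theta\Big(\frac\theta\eta\Big)^K+\frac\eta\rho\Big)\le B(S\theta)^i\Big(2^{-K}+\frac1\rho\Big).$$
Since $2S\theta/\eta'\le\frac12$, the first bound allows us to take the upper limit inside the series in (4.10). The second then shows that the upper limit of that series is at most $B(2^{-K}+1/\rho)$. With (4.11), (4.8) and (4.6),
$$\limsup_{L\to\infty}N'(g')\le\frac{N(g)+2\kappa}{1-\kappa}<2 .$$
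Any sufficiently large $L$ completes the step.

**Step (8).** Start with the stage $(W,P_0,1,2,g_0)$, where $g_0\in\mathcal S_2$ and $N(g_0)=1$. Since $g_0$ is real analytic and nonzero,
$$d=\int_0^\infty|g_0|e^{-W}dy>0.$$
Choose $\alpha_j>0$ with $\sum_j\alpha_j<\min(\varepsilon,d)$. Applying step (7) with these numbers gives stages $(w_j,P_j,\eta_j,\Lambda_j,g_j)$ with $\eta_j=2^{-j}$.

By (i), the $w_j$ decrease and are eventually independent of $j$ on each compact set. Their limit $w$ is continuous and subadditive, satisfies $0\le w\le W$, and equals $W$ on $(-\infty,0]$. Put $\omega=e^w$.

By (ii), $\|P_j-P_i\|_{w_j}\le4\eta_i$ for $j>i$. So $P_j$ converges in $L^1(\mathbb R_+,\omega)$ to a function $P$ with
$$\|P-P_i\|_w\le4\eta_i,\qquad P=P_0\ \text{ on }[0,1],\qquad|\widehat P-\widehat P_0|\le\varepsilon|\widehat P_0|\ \text{ on }\Pi .$$

By (iii), $g_j$ converges in the norm $[\,\cdot\,]_W$ to a function $g_\infty$ with $[g_\infty-g_0]_W<d$. Thus $g_\infty$ does not vanish almost everywhere on $\mathbb R_+$. Fatou's lemma, along a subsequence converging almost everywhere, gives $[g_\infty]_w\le2$.

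For $j>i$,
$$[P_i\cdot g_j]_{w_j}\le[P_j\cdot g_j]_{w_j}+\|P_j-P_i\|_{w_j}[g_j]_{w_j}\le2\eta_j+8\eta_i .$$
Since $\|P_i\|_W<\infty$, we have $P_i\cdot g_j\to P_i\cdot g_\infty$ in the norm $[\,\cdot\,]_W$ as $j\to\infty$. Fatou's lemma now gives $[P_i\cdot g_\infty]_w\le8\eta_i$. Hence $[P\cdot g_\infty]_w\le16\eta_i$ for every $i$, and so $P\cdot g_\infty=0$.

Finally put
$$f=P*P_0,\qquad g=P_0\cdot g_\infty .$$
These functions are continuous. The function $e^{W(x)-x}$ is bounded and integrable on $\mathbb R_+$, so subadditivity of $w$ shows that $f\omega$ and $g/\omega$ belong to $L^1\cap L^\infty$. Properties 1 and 2 follow from those of $P$. The identity $g(y)=e^y\int_y^\infty e^{-s}g_\infty(s)\,ds$ shows that $g$ does not vanish identically on $\mathbb R_+$, which completes property 3. Lastly $f\cdot g=P_0^2\cdot(P\cdot g_\infty)=0$, and this is property 4.

By property 3, $g$ defines a nonzero bounded functional on each $L^p(\mathbb R_+,\omega)$. By property 4, it annihilates all right translates of $f$. $\square$

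*Proof of Corollary 2.* Choose $0=x_0<x_1<\cdots$ such that the gaps $x_{n+1}-x_n$ are at least $1$ and increase to infinity, and such that $\Theta\ge2^{n+1}$ on $[x_n,\infty)$. Let $W(x_n)=n\log2$, and interpolate linearly. On $\mathbb R_+$ the function $W$ is concave, unbounded and $o(x)$, and $W(x)\le\min(x,\log\Theta(x))$.

Put $W(x)=|x|$ for $x<0$. Then $\Omega=e^W$ is a weight of the kind fixed in Section 2, and (B) fails. Take $\omega$ from Theorem 1(b). It satisfies $\omega\le\Theta$ on $\mathbb R_+$, and
$$\log\omega(x)-\log\omega(y)\le W(x-y)\le|x-y|. \qquad\square$$

*Proof of Corollary 3.* Extend $\Omega$ by $1$ on $(-\infty,0)$. Every nondecreasing weight $\omega\le\Omega$ on $\mathbb R_+$ is then $\Omega$-moderate, so Theorem 1(a) gives sufficiency. If the integral diverges, $\Omega$ is unbounded and Theorem 1(b) applies. The resulting weight is nondecreasing, because $\omega(x-y)\le\omega(x)\omega(-y)=\omega(x)$ for $y\ge0$. $\square$

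*Proof of Theorem 4.* Let $\omega_1,f_1,g_1$ be given by Theorem 1(b) for the weight $\Omega$ in the proof of Corollary 2. Put
$$\omega(x)=e^{x/2}\omega_1(x),\qquad f(x)=e^{-x/2}f_1(x),\qquad g(x)=e^{x/2}g_1(x).$$
We have $\omega_1(x)=e^{|x|}$ for $x<0$ and $1\le\omega_1\le\min(\Theta,\Omega)$ on $\mathbb R_+$. So $\omega$ satisfies the stated bounds, and its maximal ideal space is the strip $|\operatorname{Im}z|\le\frac12$. There $\widehat f(z)=\widehat f_1(z+i/2)$, which is comparable in modulus to $(1+|z|)^{-2}$ by property 2. The nonzero functional $g$ is bounded on $L^1(\mathbb R,\omega)$ and annihilates every translate of $f$. $\square$
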